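\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantum speed-up and thermal slowing of phase-imprinted dark solitons in a 1D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically calculate the velocity statistics of a dark soliton created by a sharp phase step in the Lieb-Liniger gas. The soliton appears as a zero of the transfer-matrix eigenvalue, for whose mean and covariance we derive identities that are exact at any coupling. Expanding them at weak coupling $\gamma$ gives the mean velocity and its uncertainty at any ratio of temperature to chemical potential. At zero temperature fluctuations {\em raise} the mean speed by the factor $1+\sqrt\gamma/4\pi$, opposite to the trend reported in truncated Wigner simulations. The shift changes sign exactly once on heating.
\end{abstract}

\maketitle

A short light pulse applied to one half of a Bose-Einstein condensate imprints a phase step and launches a dark soliton \cite{Burger}. Within the one-dimensional (1D) Gross-Pitaevskii equation (GPE) the outcome follows from inverse scattering \cite{ZS,Wu}. A sharp step $\phi$ produces sound waves and a single soliton of velocity $v_0=q\cos(\phi/2)$, where $q$ is the speed of sound.

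In a tight 1D trap the outcome varies from shot to shot. Martin and Ruostekoski \cite{MR,MR2} simulated the process in the truncated Wigner approximation (TWA) and reported that quantum fluctuations lower the mean speed. They identified two competing effects: the mean phase jump decreases, which speeds the soliton up, and its distribution broadens, which slows it down. In this Letter we calculate both effects from the many-body Hamiltonian. For a uniform gas at temperature $T=0$, the mean velocity and its variance are
\begin{equation}
\langle v\rangle=v_0\Big(1+\frac{\sqrt\gamma}{4\pi}\Big),\qquad
\delta v^2=\frac{\sqrt\gamma}{2\pi}\,q^2\sin^2\frac\phi2 ,
\label{main}
\end{equation}
to first order in $\sqrt\gamma$, where $\gamma$ is the Lieb-Liniger parameter. The first effect is twice as large as the second, so the soliton is faster than its classical counterpart. We extend Eq.~(\ref{main}) to $T>0$ and show that slowing occurs only above a unique crossover temperature.

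We use the established identification of dark solitons with holes in the sea of Bethe rapidities \cite{Lieb,KMF,Syrwid,Brand}. Work on this correspondence, including the most recent \cite{Sarvi,Kaneko}, mostly concerns hole states or chosen superpositions of them, whereas we ask which holes an imprint creates. Imprinting has been solved for impenetrable bosons \cite{TG}, and shot-to-shot variations of thermal solitons have been simulated \cite{Cockburn}. For bright solitons, variances of the soliton parameters are known from linearized theory \cite{Haus}. The mean shift sought here is of second order in the noise, and we know of no previous analytical result for it. Our main tool, the twisted transfer matrix, is borrowed from the theory of correlation functions \cite{KBI,KKMST}.

Equations (\ref{op})--(\ref{cov}) below are exact. The velocity formulas follow from them by a systematic weak-coupling expansion, which relies on the usual Bogoliubov power counting \cite{Mora}. We do not prove bounds on its remainder.

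We consider $N$ bosons on a ring of length $L$, with density $n=N/L$ and Hamiltonian \cite{Lieb}
\begin{equation}
\hat H=\int_0^L dx\,\big(\partial_x\hat\psi^\dagger\partial_x\hat\psi
+c\,\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\big),
\end{equation}
in units $\hbar=2m=k_B=1$. Here $c>0$ is the coupling and $\gamma=c/n$. Throughout, $q=2\sqrt{cn}$ and $\mu=q^2/2$ denote the GPE sound speed and chemical potential at the total density $n$, so that $c/q=\sqrt\gamma/2$. The imprint is
\begin{equation}
\hat U=e^{i\phi\hat X},\qquad
\hat X=\frac1L\int_0^L dx\,x\,\hat n(x),
\end{equation}
with $\hat n=\hat\psi^\dagger\hat\psi$ and $0<\phi<2\pi$. It makes the phase drop by $\phi$ across $x=0$ and adds a gradient $\phi/L$ that vanishes for a long ring. We write $\theta=\phi/2$.

The conserved quantities are generated by the normally ordered monodromy matrix \cite{Sklyanin,KBI}
\begin{equation}
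\begin{split}
\hat M(\lambda)&=\;:\!{\cal P}\exp\int_0^L dx\,\hat{\cal L}(x,\lambda)\!:\,,\\
\hat{\cal L}&=-\tfrac i2\lambda\sigma_3+\sqrt c\,(\hat\psi^\dagger\sigma_++\hat\psi\sigma_-),
\end{split}
\label{mono}
\end{equation}
where ${\cal P}$ places larger $x$ to the left. The Bethe states $|a\rangle$, with real rapidities $\lambda_1,\dots,\lambda_N$ and momentum $P_a$, form an orthonormal basis \cite{Dorlas}. They diagonalize $\hat\tau(\lambda)={\rm tr}\,\hat M(\lambda)$, with eigenvalues
\begin{equation}
\tau_a(\lambda)=\sum_\pm e^{\mp i\lambda L/2}\prod_{j=1}^N
\frac{\lambda-\lambda_j\pm ic}{\lambda-\lambda_j}.
\label{tau}
\end{equation}
Over a common denominator, the numerator of Eq.~(\ref{tau}) vanishes at the solutions of the Bethe quantization condition, which are all real. The denominator cancels the occupied ones. The zeros of $\tau_a$ are therefore the holes, and a soliton is a zero inside the sea.

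We first determine how the imprint acts on $\hat\tau$. Let $\Omega(x)=e^{-i\phi x\sigma_3/2L}$. From $\hat U^\dagger\hat\psi\hat U=e^{i\phi x/L}\hat\psi$ we have
\begin{equation*}
\hat U^\dagger\hat{\cal L}(x,\lambda+\phi/L)\hat U
=\Omega\hat{\cal L}(x,\lambda)\Omega^{-1}+(\partial_x\Omega)\Omega^{-1}.
\end{equation*}
This gauge transformation preserves normal order, so $\hat U^\dagger\hat M(\lambda+\phi/L)\hat U=e^{-i\theta\sigma_3}\hat M(\lambda)$. The trace of the right side is $\hat\tau\cos\theta-i\,{\rm tr}(\sigma_3\hat M)\sin\theta$. Differentiating both sides at $\phi=0$ gives $-\frac i2{\rm tr}(\sigma_3\hat M)=\hat\tau'/L+i[\hat\tau,\hat X]$, where a prime denotes a derivative with respect to rapidity. Hence
\begin{equation}
\hat U^\dagger\hat\tau\Big(\lambda+\frac\phi L\Big)\hat U
=\hat\tau\cos\theta+2\Big(\frac{\hat\tau'}L+i[\hat\tau,\hat X]\Big)\sin\theta .
\label{op}
\end{equation}
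The response to a step of any size is thus fixed by the response to an infinitesimal one.

Let the gas start in $|a\rangle$. After the imprint it is found in $|b\rangle$ with the time-independent probability $|\langle b|\hat U|a\rangle|^2$. For real $\lambda$ with $\tau_a(\lambda)\ne0$ we define a random function $G$ by
\begin{equation}
\frac{\tau_b(\lambda+\phi/L)}{\tau_a(\lambda)}=\cos\theta-G(\lambda)\sin\theta .
\end{equation}
The final state has a hole at $\lambda+\phi/L$ precisely when $G(\lambda)=\cot\theta$. The diagonal element of Eq.~(\ref{op}), in which the commutator vanishes, gives the mean
\begin{equation}
g(\lambda)\equiv\langle G(\lambda)\rangle=-\frac2L\,\frac{\tau_a'(\lambda)}{\tau_a(\lambda)} .
\label{mean}
\end{equation}
The off-diagonal elements are $2i(\tau_b-\tau_a)\langle b|\hat X|a\rangle\sin\theta$. By translation invariance, $\langle b|\hat X|a\rangle=i\langle b|\hat n(0)|a\rangle/(P_b-P_a)$ for $P_b\ne P_a$. For $b\neq a$ with equal momenta, $\langle b|\hat n(x)|a\rangle$ is constant and integrates to zero, so it vanishes. Inserting the Bethe basis between two copies of Eq.~(\ref{op}) then gives the covariance of $G$,
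\begin{equation}
\begin{split}
C(\lambda,\kappa)={}&4\sum_{b:\,P_b\neq P_a}\frac{|\langle b|\hat n(0)|a\rangle|^2}{(P_b-P_a)^2}\\
&\times\Big[\frac{\tau_b(\lambda)}{\tau_a(\lambda)}-1\Big]
\Big[\frac{\tau_b(\kappa)}{\tau_a(\kappa)}-1\Big].
\end{split}
\label{cov}
\end{equation}
Equations (\ref{mean}) and (\ref{cov}) hold for all $N$, $L$, $c$ and all initial Bethe states, and neither depends on $\phi$.

We now evaluate them for a long ring in thermal equilibrium, with $\gamma\to0$ at fixed $T/\mu$ and $\phi$. Thermal holes in the interior of the sea are then exponentially rare in $1/\sqrt\gamma$ and do not enter the expansion. Let $\vartheta(\lambda)$ be the fraction of occupied levels \cite{YY}. The rapidity density $\rho_1$ and current $\rho_2$ solve
\begin{equation}
\frac{2\pi\rho_j(\lambda)}{\vartheta(\lambda)}=j\lambda^{j-1}
+\int\frac{2c\,\rho_j(\nu)\,d\nu}{(\lambda-\nu)^2+c^2}.
\label{TBA}
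\end{equation}
A hole travels at $v(\lambda)=\rho_2/\rho_1$, and the pressure is $p=\int\lambda\rho_2\,d\lambda$ \cite{GHD}. The waves emitted by the imprint do not change $\rho_j$ as $L\to\infty$. Thus $v(\lambda)$ is the soliton velocity once these waves have left it.

Following the resolvent method of Ref.~\cite{Volin}, we introduce
\begin{equation}
w_j(z)=z^j-2c\int\frac{\rho_j(\nu)\,d\nu}{z-\nu},\qquad {\rm Im}\,z>0,
\end{equation}
which turns Eq.~(\ref{TBA}) into
\begin{equation}
2\pi c\rho_j={\rm Im}\,w_j(\lambda+i0)=\vartheta\;{\rm Im}\,w_j(\lambda+ic).
\label{RH}
\end{equation}
For ${\rm Im}\,z>0$ the upper sign dominates Eq.~(\ref{tau}) exponentially in $L$, so
\begin{equation}
g(z)=[w_1(z+ic)-w_1(z)]/c .
\label{gw}
\end{equation}
The poles of $g$ lie at the initial holes and have residues of one sign. Equation (\ref{gw}) therefore extends to real intervals free of holes.

At weak coupling the sea, where $\vartheta=1$, is $|\lambda|<q$. We define $k(z)=\sqrt{z^2-q^2}\sim z$, which on the sea equals $is$ with $s(\lambda)=\sqrt{q^2-\lambda^2}$. A rapidity $|\nu|>q$ describes a Bogoliubov quasiparticle of momentum $k(\nu)$ and energy $\epsilon=\nu k(\nu)$. There the Yang-Yang equation \cite{YY} reduces to $\vartheta/(1-\vartheta)=f\equiv(e^{\epsilon/T}-1)^{-1}$. Expanding Eq.~(\ref{RH}) in $c$ gives
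\begin{equation}
\begin{aligned}
{\rm Re}\,w_j'&=\tfrac c2\,{\rm Im}\,w_j''&&\text{inside the sea},\\
{\rm Im}\,w_j&=cf\,{\rm Re}\,w_j'&&\text{outside it}.
\end{aligned}
\label{bc}
\end{equation}
These conditions can be solved in terms of
\begin{equation}
\Phi(z)=\frac c{2\pi}\int\frac{1+2f}{\nu-z}\,d\nu
=\frac c{2\pi}\ln\frac{q+z}{q-z}+\frac c\pi\int\frac{f\,d\nu}{\nu-z}.
\label{Phi}
\end{equation}
From here on, $\nu$ integrals run symmetrically over $|\nu|>q$. The imaginary part of $\Phi-ic/2$ is $-c/2$ inside the sea and $cf$ outside. To first order, Eqs.~(\ref{bc}) are therefore satisfied by
\begin{equation}
w_j=z^{j-1}k+(z^{j-1}k)'\Big(\Phi-\frac{ic}2\Big)+\frac{\alpha_jz^{j-1}}k+{\rm const}.
\label{sol}
\end{equation}
As at $T=0$ \cite{Popov,Volin}, a first-order homogeneous solution may diverge as $1/k$, which represents a displacement of the edges. Parity and the growth at infinity leave only the term with the real coefficient $\alpha_j$.

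Two sum rules fix these coefficients. At large $z$ we have $\Phi-ic/2=-\alpha/z-\beta/z^3+\dots$, where
\begin{equation}
\alpha=\frac c\pi\Big(\int f\,d\nu-q\Big),\quad
\beta=\frac c\pi\Big(\int f\nu^2d\nu-\frac{q^3}3\Big).
\end{equation}
The $1/z$ coefficient of $w_1$ must be $-2cn$, which gives $\alpha_1=\alpha$. The $1/z^2$ coefficient of $w_2$ must be $-2cp$, which gives $p=cn^2+\beta/c-\alpha_2q^2/4c$. On the other hand, the Bogoliubov free energy density is
\begin{equation*}
{\cal F}=cn^2-\frac{q^3}{6\pi}+T\int\frac{dk}{2\pi}\ln\big(1-e^{-\epsilon/T}\big).
\end{equation*}
Using $p=n\,\partial_n{\cal F}-{\cal F}$ and $k\,dk=\nu\,d\nu$, we find
\begin{equation*}
p=cn^2-\frac{q^3}{12\pi}+\frac1\pi\int f\,\Big(\nu^2-\frac{q^2}4\Big)d\nu ,
\end{equation*}
so that $\alpha_2=\alpha$ as well. Inside the sea Eq.~(\ref{sol}) now gives
\begin{equation*}
\begin{split}
2\pi c\rho_1&=s-(\lambda\Phi+\alpha)/s,\\
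2\pi c\rho_2&=\lambda s+[(q^2-2\lambda^2)\Phi-\alpha\lambda]/s .
\end{split}
\end{equation*}
To the same order Eq.~(\ref{gw}) reads $g=-2\pi c\rho_1'$. We obtain
\begin{gather}
v(\lambda)=\lambda+\Phi(\lambda),\label{v}\\
g(\lambda)=\frac{\lambda+\Delta}s,\qquad
\Delta=\frac{q^2\Phi+\alpha\lambda}{s^2}+\lambda\Phi' .\label{g}
\end{gather}
At $T=0$ the first corrections to $\rho_1$ and to the hole dispersion are known \cite{Popov,Petkovic}.

For the covariance we need the change in $\tau$ when one quasiparticle of rapidity $\nu$ is excited at fixed $N$. The change $\delta w_1$ is real outside the sea, has constant real part inside it, and has a pole of residue $-2c/L$ at $\nu$. At infinity it behaves as $-2ck(\nu)/Lz^2$, because the momentum changes by $k(\nu)$. These conditions give $\delta w_1=2ck(\nu)/[Lk(z)(\nu-z)]$. By Eq.~(\ref{tau}), $\delta\ln\tau=-iL\,\delta w_1/2$ to leading order in $c$, so
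\begin{equation}
\frac{\tau_b(\lambda)}{\tau_a(\lambda)}-1=\frac{c\,k(\nu)}{s(\lambda)\,(\lambda-\nu)} .
\label{one}
\end{equation}
Removing a quasiparticle reverses the sign. To leading order $\hat n(0)$ creates or removes one quasiparticle, with total weight $n(k/\nu)(1+2f)\,dk/2\pi=n(1+2f)\,d\nu/2\pi$ \cite{Mora}. The factors of $k$ cancel in Eq.~(\ref{cov}), leaving an integral that converges at both long and short wavelengths. Writing $G=g+qY/s$, we have $\langle Y\rangle=0$ and
\begin{equation}
\langle Y(\lambda)Y(\kappa)\rangle=\frac c{2\pi}\int\frac{(1+2f)\,d\nu}{(\nu-\lambda)(\nu-\kappa)}
=\frac{\Phi(\lambda)-\Phi(\kappa)}{\lambda-\kappa}.
\label{YY}
\end{equation}
In particular, $\langle Y^2\rangle=\Phi'$ and $\langle YY'\rangle=\Phi''/2$.

Higher moments do not contribute at this order. By Eq.~(\ref{one}), each quasiparticle changes $\hat\tau/\tau_a$ by $O(\gamma^{1/2})$. The part of $\hat X$ linear in the Bogoliubov operators is $O(\gamma^{-1/4})$, and each further operator costs a factor $\gamma^{1/4}$. The fluctuating part of Eq.~(\ref{op}), divided by $\tau_a$, is therefore a linear term of order $\gamma^{1/4}$ plus terms of order $\gamma^{1/2}$. Hence $Y$ is Gaussian to leading order, and its third and fourth moments are $O(\gamma)$.

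We can now locate the soliton. The condition $G=\cot\theta$ reads
\begin{equation}
h(\lambda)+\Delta(\lambda)+qY(\lambda)=0,\qquad h=\lambda-s\cot\theta .
\label{root}
\end{equation}
The only zero of $h$ in the sea is $\lambda=q\cos\theta=v_0$, which is the classical result. At this point $s=q\sin\theta$, $h'=q^2/s^2$ and $h''=q^2\lambda/s^4$. Solving Eq.~(\ref{root}) at orders $\gamma^{1/4}$ and $\gamma^{1/2}$, we find the successive displacements of the zero,
\begin{equation*}
\delta_1=-\frac{s^2Y}q,\qquad
\delta_2=-\frac{s^2}{q^2}\Big(\Delta-s^2YY'+\frac\lambda2Y^2\Big).
\end{equation*}
By Eq.~(\ref{v}) the velocity is $v_0+\delta_1+\delta_2+\Phi$. The terms containing $\Phi$ itself cancel, and averaging gives
\begin{equation}
\begin{split}
\langle v\rangle-v_0&=\frac1{q^2}\Big(-\alpha\lambda-\frac32\lambda s^2\Phi'+\frac12s^4\Phi''\Big),\\
\delta v^2&=s^4\Phi'/q^2,
\end{split}
\label{general}
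\end{equation}
with all functions evaluated at $\lambda=v_0$.

At $T=0$ we have $\alpha=-cq/\pi$, $\Phi'=cq/\pi s^2$ and $\Phi''=2cq\lambda/\pi s^4$. The three terms in the shift are then $1$, $-3/2$ and $1$ times $cv_0/\pi q$, and Eq.~(\ref{main}) follows. To separate the two effects identified in Ref.~\cite{MR}, we define the phase jump $\phi_s$ of the emerging soliton by $v=q\cos(\phi_s/2)$. Equation (\ref{main}) is equivalent to
\begin{equation}
\delta\phi_s^2=\frac{2\sqrt\gamma}\pi,\qquad
\langle\phi_s\rangle=\phi-\frac{\sqrt\gamma}\pi\cot\frac\phi2 .
\end{equation}
The broadening lowers the speed by the fraction $\sqrt\gamma/4\pi$, while the drift of the mean raises it by $\sqrt\gamma/2\pi$.

At $T>0$ the modes within $d\nu$ of $\pm\nu$ add $\eta=2cf\,d\nu/\pi$ to $\alpha$ and $\eta\lambda/D$ to $\Phi$, where $D=\nu^2-\lambda^2$. We set $u=|\nu|/q$, $r=\cot^2\theta$ and $y=s^2/D=\sin^2\theta/(u^2-\cos^2\theta)$. The same modes then add $\eta(y+2ry^2)$ to $s^2\Phi'$ and $\eta\lambda(6y^2+8ry^3)$ to $s^4\Phi''$. Equation (\ref{general}) becomes
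\begin{align}
\langle v\rangle&=v_0\Big[1+\frac{\sqrt\gamma}{4\pi}B\Big],\qquad
B=1+2\int_1^\infty\! du\,fF(y),\label{vT}\\
\delta v^2&=\frac{\sqrt\gamma}{2\pi}q^2\sin^2\theta
\Big[1+2\int_1^\infty\! du\,f\,(y+2ry^2)\Big],\label{varT}
\end{align}
where $f$ is taken at $\epsilon=2\mu u\sqrt{u^2-1}$ and
\begin{equation}
F(y)=-2-3y+6(1-r)y^2+8ry^3 .
\end{equation}
For $T\to0$, both $B$ and the bracket in Eq.~(\ref{varT}) behave as $1+\frac{\pi^2}{12}(1+2r)(T/\mu)^2$, so weak heating increases the speed further. For $T\gg\mu$ we may put $f=T/\epsilon$, which gives $\alpha\simeq cT/q$ and $\Phi\simeq cT\lambda/[qs(q+s)]$. With $S=\sin\theta$,
\begin{equation}
\begin{split}
\frac{\langle v\rangle}{v_0}-1&\simeq-\frac{\sqrt\gamma\,T}{8\mu}\Big[1+\frac1{(1+S)^2}\Big],\\
\frac{\delta v^2}{q^2}&\simeq\frac{\sqrt\gamma\,T}{4\mu}\,\frac{S(1+S-S^2)}{1+S},
\end{split}
\label{hot}
\end{equation}
and the soliton is slowed down. The expansion requires $\sqrt\gamma\ll S^2$ and $\sqrt\gamma\,T/\mu\ll S^3$, which excludes very shallow solitons. At $\phi=\pi$ the mean velocity vanishes and only the spread remains.

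The shift changes sign exactly once. The coefficients of $F$ have one sign change, so $F$ has one positive root. Since $F(0)=-2$ and $F(1)=1+2r$, there is a $u_0>1$ with $F>0$ for $u<u_0$ and $F<0$ for $u>u_0$. Long-wavelength modes thus speed the soliton up, and short-wavelength modes slow it down. Next, $T\partial_T\ln f=(\epsilon/T)/(1-e^{-\epsilon/T})$ increases with $\epsilon$. The ratio $f(u)/f(u_0)$ therefore decreases with $T$ for $u<u_0$ and increases for $u>u_0$. As $1/f(u_0)$ also decreases, $B/f(u_0)$ is strictly decreasing in $T$. It is positive at low $T$ and negative at high $T$ by Eq.~(\ref{hot}). Hence $B$ has a single zero $T_*$, and $T_*/\mu$ depends on $\phi$ but not on $\gamma$.

The thermal parts of Eqs.~(\ref{g}) and (\ref{YY}) can be checked without the Bethe ansatz. Take a classical field $2\sqrt c\,\psi=Qe^{i\chi}$. After the phase is gauged away, the monodromy matrix based at $x$ is proportional to $1+R\sigma_1+J\sigma_2-iG\sigma_3$. On a long ring Eq.~(\ref{mono}) implies
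\begin{gather*}
\partial_xG=-QJ,\qquad \partial_xJ=(\lambda-\partial_x\chi)R-QG,\\
R^2+J^2=1+G^2 .
\end{gather*}
The uniform solution is $(R,J,G)=(q,0,\lambda)/s$. For a perturbation of wave number $k$ the first-order terms are $G_1=-q(q\,\partial_x\chi+\lambda\,\delta Q)/sD$, $R_1=\lambda G_1/q$ and $J_1=-\partial_xG_1/q$. The Bogoliubov modes near $\pm\nu$ contribute uncorrelated fluctuations $\langle\delta Q^2\rangle=\eta$ and $\langle(\partial_x\chi)^2\rangle=\eta\nu^2/q^2$. Thus $\langle G_1^2\rangle=\eta q^2(\nu^2+\lambda^2)/s^2D^2$, in agreement with Eq.~(\ref{YY}). At fixed density $\langle Q\rangle=q-\eta/2q$. Averaging the equation for $J$ to second order and eliminating $R$ with the constraint gives
\begin{equation*}
\begin{split}
-\frac{s^2}q\langle G_2\rangle={}&\frac{\lambda s}{2q^3}(k^2-s^2)\langle G_1^2\rangle-\frac{\lambda\eta}{2qs}\\
&+\Big\langle\Big(\frac\lambda q\partial_x\chi+\delta Q\Big)G_1\Big\rangle .
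\end{split}
\end{equation*}
The result is $\langle G_2\rangle=(\eta\lambda/s^3)[1+(q^2+s^2)/D+2\lambda^2s^2/D^2]$, which equals the contribution of these modes to $\Delta/s$ in Eq.~(\ref{g}).

Our formulas also show how sensitive the $T=0$ shift is to the sampling of vacuum noise. A classical field with half a quantum in each mode $|k|<\Lambda$ corresponds to keeping only the thermal terms, with $f=1/2$. For $\Lambda\gg q$ this reproduces the vacuum values of $\Phi$ and $\alpha$, except for an extra $c\Lambda/\pi$ in $\alpha$. The extra term is cancelled in $\langle v\rangle$ if the mean of $|\psi|^2$ has its Wigner value $n+\Lambda/2\pi$, and Eq.~(\ref{main}) is then recovered. If the mean is instead some $n_0\le n$, the speed changes by the further fraction
\begin{equation}
-\frac{n-n_0}{2n}-\frac{\sqrt\gamma}{2\pi}\,\frac\Lambda q ,
\end{equation}
which reverses the sign of the shift. In the density-phase sampling described in Refs.~\cite{MR,MR2}, the mean of $|\psi|^2$ is the density of the ground-state mode alone. This may explain the slowing reported there at $T=0$. We have not repeated those simulations, which also involve a finite trapped cloud and couplings at which higher orders may matter.

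We next consider a soliton imprinted at the center of a harmonic trap of frequency $\omega$ at $T=0$, within the local density approximation. In Ref.~\cite{MR} the comparison with the GPE is made at equal atom number rather than equal central density. The equation of state $\partial_n{\cal F}=2cn-cq/\pi$ adds $q(x)/2\pi$ and a constant to the Thomas-Fermi profile. Since $q(x)$ is a semicircle, fixing $N$ raises the central density by $(1-\pi/4)q(0)/2\pi$. Combining this with Eq.~(\ref{main}), the launch speed exceeds its GPE value by the fraction $(3-\pi/2)\sqrt\gamma/4\pi$, with $\gamma$ taken at the center. The trap therefore reinforces the speed-up. The soliton then oscillates at $\omega/\sqrt2$ \cite{Busch}, so the velocity spread contributes a position uncertainty $\delta x=\sqrt2\,(\delta v/\omega)|\sin(\omega t/\sqrt2)|$. For the case $N=900$, $\phi=2$ of Ref.~\cite{MR}, $\sqrt\gamma\simeq0.03$ and Eq.~(\ref{main}) predicts $\delta v\simeq0.06\,q$.

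In conclusion, the mean and covariance of the transfer-matrix eigenvalue after a sharp phase imprint obey exact identities at every interaction strength. At weak coupling they determine the leading quantum and thermal corrections to the law $v=q\cos(\phi/2)$, with no cutoff or fitted parameter. Fluctuations increase the mean soliton speed below a temperature $T_*$ set by the chemical potential and reduce it above.

\end{document}
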